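\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\mathring{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Pure braid groups and the Johnson filtration]{Mapping class group actions on pure braid groups and the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R80, 57K20, 20F36}

\begin{abstract}
Let $\Sigma_{g,1}$ be a compact oriented surface with one boundary component. Bianchi, Miller and Wilson proved that the $i$\textsuperscript{th} stage of the Johnson filtration of its mapping class group acts trivially on the $i$\textsuperscript{th} integral homology and cohomology of every ordered configuration space of $\Sigma_{g,1}$. We give a short proof, based on the Fadell--Neuwirth fibration and a computation with augmentation ideals. It needs neither Moriyama's theorem, nor duality, nor a cell decomposition of configuration spaces.
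\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper gives an elementary proof of a theorem of Bianchi, Miller and Wilson on mapping class groups and configuration spaces. For a space $Z$, write $F_n(Z)\subset Z^n$ for the space of $n$-tuples of pairwise distinct points.

Let $\M=\Sigma_{g,1}$ be a compact connected oriented surface of genus $g$ whose boundary is a circle, and let $\oM$ be its interior. The mapping class group $\Gamma$ consists of the isotopy classes of homeomorphisms of $\M$ relative to $\del\M$. It acts on the homology and cohomology of $F_n(\M)$. The $i$\textsuperscript{th} stage $\cJ(i)\subset\Gamma$ of the Johnson filtration consists of the classes inducing the identity on the largest $i$-step nilpotent quotient of $\pi_1(\M)$.

\begin{thm}[{Bianchi--Miller--Wilson \cite[Theorem 1.2]{BMW}}]\label{thm:main}
For all $g,n,i\ge0$ and every abelian group $A$, the group $\cJ(i)$ acts trivially on $H_i(F_n(\M);A)$ and on $H^i(F_n(\M);A)$.
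\end{thm}

The theorem is stated in \cite{BMW} for $A=\Z$; other constant coefficients require no extra work. Our argument also gives a version for unipotent local coefficients (Corollary \ref{cor:twisted}).

The index is sharp: for $g\ge2$ and $i\ge1$, the group $\cJ(i-1)$ acts nontrivially on $H_i(F_i(\M))$ \cite{BS}. For the full kernel of the action, see \cite{LS,Stavrou}.

\subsection{Relationship to earlier work}
The proof in \cite{BMW} passes by Poincar\'e--Lefschetz duality to the one-point compactification of $F_n(\oM)$. It gives this space a Fox--Neuwirth cell structure, deforms homeomorphisms into cellular maps, splits the cellular chains equivariantly, and then applies a theorem of Moriyama \cite{Moriyama} to the pieces. Looijenga and Stavrou \cite{LS} reprove the result and extend it to other surfaces. They also use duality and such cells, together with a bar complex and Beilinson's description of truncated group rings. According to the account in \cite{LS}, Dupont and Hain \cite{DH} obtain a version with rational coefficients by mixed Hodge theory.

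We use none of these tools. From \cite{BMW} we keep the plan of proving triviality on a group of chains, and we borrow the one-holed torus in Lemma \ref{lem:meridians}(c). The other ingredients have the following sources.
\begin{itemize}
\item The resolution of Section \ref{sec:resolution} is a coordinate-free variant of the one constructed by Cohen and Suciu \cite{CS} for iterated semidirect products of free groups. They also lift automorphisms to their resolution.
\item Tensoring a module with the augmentation ideal of a free normal subgroup is the Long--Moody construction \cite{Long}, studied for surfaces in \cite{Soulie}. A tensor product of this kind also drives the induction in Looijenga's proof of Beilinson's theorem \cite{Looijenga}.
\item Lemma \ref{lem:meridians} collects standard facts about surface braid groups; compare \cite{BGG,DS}. The idea of giving weight two to loops around punctures comes from the weight filtration of these groups; see for example \cite{NTU}.
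\end{itemize}
Our contribution is to show, through Proposition \ref{prop:nilpotent}, that these ingredients give the theorem integrally and with the sharp index. Unlike the complex of \cite{BMW}, ours does not come with an action of the symmetric group, so it does not recover their corollary on labeled configuration spaces.

\subsection{Proof sketch and paper outline}
The space $F_n(\oM)$ is aspherical, and its fundamental group is an iterated semidirect product of $n$ free groups. We recall this in Section \ref{sec:prelim}. In Section \ref{sec:resolution} we derive a chain complex for $F_n(\oM)$. Each summand of its degree $i$ part is obtained from $\Z$ by tensoring $i$ times with the augmentation ideal $I$ of one of the free groups. In Section \ref{sec:nilpotent} we show that each such step raises the nilpotence length of a module by at most one. Consequently $I$ only matters modulo $I^{i+1}$, where $\cJ(i)$ acts trivially. Section \ref{sec:proof} draws this conclusion.

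\section{Preliminaries}\label{sec:prelim}

If $g=0$, then $\Gamma$ is trivial by the Alexander trick, so we assume $g\ge1$. The inclusion $F_n(\oM)\subset F_n(\M)$ is a homotopy equivalence commuting with homeomorphisms of $\M$, so we work with $F_n(\oM)$.

\subsection{The Johnson filtration}
For a group $G$, put $\gamma_0G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$. Let $I_G\subset\Z G$ be the augmentation ideal, which is spanned by the elements $a-1$ with $a\in G$. The identity
\[
aba^{-1}b^{-1}-1=\big((a-1)(b-1)-(b-1)(a-1)\big)a^{-1}b^{-1}
\]
gives, by induction on $k$,
\begin{equation}\label{eq:lcs}
\gamma_kG\subset 1+I_G^{k+1}.
\end{equation}
Choose $*\in\del\M$ and let $\pi=\pi_1(\M,*)$. In this notation, $\cJ(i)$ is the subgroup of $\Gamma$ acting trivially on $\pi/\gamma_i\pi$.

\subsection{Action of homeomorphisms on configuration spaces}
Choose a collar $\del\M\times[0,1]\subset\M$ with $\del\M=\del\M\times\set0$, and let $\M_0$ be the closure of its complement. Every mapping class has a representative fixing the collar pointwise. Throughout, $f$ denotes such a homeomorphism, and $\phi$ denotes any of the maps it induces on groups, group rings and modules.

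Let $h\colon\M\to[0,1]$ be the collar coordinate, extended by $1$ on $\M_0$, so that $h\circ f=h$. Let $c(\tau)=(*,\tau)$ be the arc crossing the collar at $*$, and put $p_j=c(2^{-j})$ for $j\ge0$. This arc identifies $\pi$ with $\pi_1(\M_0,p_0)$, compatibly with $\phi$. For $j\ge1$ define $s_j\colon F_{j-1}(\oM)\to F_j(\oM)$ by
\[
s_j(z_1,\dots,z_{j-1})=\Big(z_1,\dots,z_{j-1},\ c\big(\tfrac12\min\set{1,h(z_1),\dots,h(z_{j-1})}\big)\Big).
\]
The map $s_j$ commutes with $f$ and sends $(p_1,\dots,p_{j-1})$ to $(p_1,\dots,p_j)$.

\subsection{Fadell and Neuwirth's results}
Put $P_0=1$ and, for $j\ge1$,
\[
P_j=\pi_1\big(F_j(\oM),(p_1,\dots,p_j)\big),\qquad
U_j=\pi_1\big(\oM\setminus\set{p_1,\dots,p_{j-1}},p_j\big).
\]
By \cite{FN}, forgetting the last point is a fibre bundle $F_j(\oM)\to F_{j-1}(\oM)$ with fibre $\oM\setminus\set{p_1,\dots,p_{j-1}}$. This fibre is homotopy equivalent to a connected graph. Hence $U_j$ is free and, by induction, $F_j(\oM)$ is connected and aspherical. The section $s_j$ gives a decomposition
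\[
P_j=U_j\rtimes P_{j-1},
\]
which $\phi$ respects. We use it to regard $P_{j-1}$ as both a subgroup and a quotient of $P_j$.

\begin{lem}\label{lem:johnson}
If $f$ represents an element of $\cJ(i)$, then $\phi(x)-x\in I_{U_j}^{i+1}$ for all $j\ge1$ and all $x\in\Z U_j$.
\end{lem}
\begin{proof}
A path from $p_j$ to $p_0$ in the punctured collar gives a homomorphism $\pi\to U_j$ commuting with $\phi$. By van Kampen's theorem, $U_j$ is generated by its image and by loops in the punctured collar, which $f$ fixes. So $\phi$ is the identity on $U_j/\gamma_iU_j$. For $u\in U_j$, it follows from \eqref{eq:lcs} that $\phi(u)-u=(\phi(u)u^{-1}-1)u$ lies in $I_{U_j}^{i+1}$.
\end{proof}

Call $t\in U_j$ a \emph{meridian} if it is freely homotopic, in the fibre, to a small positively oriented circle around some $p_a$ with $1\le a<j$. By van Kampen's theorem, the meridians generate the kernel of $U_j\to\pi_1(\oM,p_j)$.

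\begin{lem}\label{lem:meridians}
Let $q\in P_{j-1}$, let $u\in U_j$, and let $t\in U_j$ be a meridian. Then:
\begin{enumerate}
\item[(a)] $quq^{-1}$ and $u$ have the same image in $\pi_1(\oM,p_j)$;
\item[(b)] $qtq^{-1}=wtw^{-1}$ for some $w\in U_j$;
\item[(c)] $t\in[P_j,P_j]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Projection to the last coordinate extends $U_j\to\pi_1(\oM,p_j)$ to $P_j$. The extension kills $q$, because the last coordinate of $s_j$ stays on the arc $c$.

(b) Suppose $t$ encircles $p_a$. Along any path in $F_{j-1}(\oM)$ we can carry a small positively oriented circle centred at the $a$\textsuperscript{th} point. So the monodromy of the bundle fixes the free homotopy class of $t$ in the fibre. Up to inner automorphisms of $U_j$, the monodromy action is the conjugation action of $P_{j-1}$.

(c) Since $g\ge1$, there are simple closed curves $\alpha,\beta\subset\oM$ meeting transversely in one point. Let $(z_a,z_j)$ range over the torus $\alpha\times\beta$ minus a small open disc around the collision, and keep the other points fixed away from $\alpha\cup\beta$. This maps a one-holed torus to $F_j(\oM)$. Along its boundary, $z_a$ and $z_j$ stay in a small coordinate disc and $z_j-z_a$ winds once around $0$. The boundary is thus freely homotopic to a loop in which only $z_j$ moves, on a small circle around $z_a$. Carrying this circle to the base fibre as in (b) gives $t^{\pm1}$, up to conjugacy. Hence $t$ vanishes in $H_1(F_j(\oM);\Z)=P_j/[P_j,P_j]$.
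\end{proof}

\subsection{Naturality of group homology}\label{subsec:naturality}
We use the following textbook fact \cite[II.4, II.6, III.1, III.8]{Brown}. Let $Y$ be a connected aspherical manifold with fundamental group $G$, and let $\psi$ be a based self-map of $Y$ inducing $\phi\colon G\to G$. Let $R\to\Z$ be a free $\Z G$-resolution, with coinvariants $R_G$. Then
\[
H_*(Y;A)\cong H_*(R_G\otimes A),\qquad H^*(Y;A)\cong H^*(\Hom(R_G,A)).
\]
The maps induced by $\psi$ are computed by any augmentation-preserving chain map $\phi\colon R\to R$ that is \emph{semilinear}, meaning that $\phi(a\cdot r)=\phi(a)\cdot\phi(r)$ for $a\in G$ and $r\in R$. Likewise $(R\otimes V)_G$ computes, naturally, the homology of $Y$ with local coefficients in a $G$-module $V$.

\section{A free resolution for the pure braid group}\label{sec:resolution}

\subsection{The resolution}
The group $P_j=U_j\rtimes P_{j-1}$ acts on $\Z U_j$ from the left by
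\[
u\cdot x=xu^{-1}\quad(u\in U_j),\qquad q\cdot x=qxq^{-1}\quad(q\in P_{j-1}).
\]
This action preserves the augmentation, and $\phi$ is semilinear for it.

\begin{defn}
For $1\le j\le n$, let $R(j)$ be the complex $I_{U_j}\hookrightarrow\Z U_j$, in degrees $1$ and $0$, on which $P_n$ acts through its quotient $P_j$. Put
\[
R=R(1)\otimes_\Z\dots\otimes_\Z R(n),
\]
with the diagonal actions of $P_n$ and $\phi$, and let $C=R_{P_n}$.
\end{defn}

The degree $i$ part of $R$ has one summand $X_1\otimes\dots\otimes X_n$ for each $i$-element subset $S\subset\set{1,\dots,n}$, where $X_j=I_{U_j}$ if $j\in S$ and $X_j=\Z U_j$ otherwise.

\begin{lem}\label{lem:resolution}
The complex $R$ is a free $\Z P_n$-resolution of $\Z$.
\end{lem}
\begin{proof}
Each $R(j)$ is a resolution of $\Z$ by free abelian groups, hence so is $R$, by the K\"unneth theorem. Since $U_n$ is free, $I_{U_n}$ is a free $\Z U_n$-module, with basis the elements $u-1$ for $u$ in a basis of $U_n$ \cite[I.4]{Brown}. So $X_n$ is always free over $\Z U_n$. By induction on $n$, the module $X_1\otimes\dots\otimes X_{n-1}$ is a sum of copies of $\Z P_{n-1}=\Z[P_n/U_n]$. Finally,
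\[
\Z P_n\otimes_{\Z U_n}X_n\longrightarrow\Z[P_n/U_n]\otimes_\Z X_n,\qquad a\otimes x\longmapsto aU_n\otimes a\cdot x,
\]
is an isomorphism of $P_n$-modules \cite[III.5]{Brown}, and its source is free.
\end{proof}

\subsection{The coinvariants}\label{subsec:coinvariants}
Fix $S$. Let $N_n=\Z$, with $P_n$ and $\phi$ acting trivially. For $j=n,\dots,1$, define the $P_{j-1}$-module
\[
N_{j-1}=(X_j\otimes_\Z N_j)_{U_j}=X_j\otimes_{\Z U_j}N_j.
\]
In the last expression $U_j$ acts on $X_j$ by right multiplication. An element $q\in P_{j-1}$ and the semilinear map $\phi$ act by
\begin{equation}\label{eq:action}
q(x\otimes v)=qxq^{-1}\otimes qv,\qquad \phi(x\otimes v)=\phi(x)\otimes\phi(v).
\end{equation}

\begin{lem}\label{lem:coinvariants}
The summand of $C$ indexed by $S$ is isomorphic to $N_0$, compatibly with $\phi$.
\end{lem}
\begin{proof}
The normal subgroup $U_j\subset P_j$ acts trivially on $X_1,\dots,X_{j-1}$. Taking its coinvariants first gives
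\[
(X_1\otimes\dots\otimes X_j\otimes N_j)_{P_j}=(X_1\otimes\dots\otimes X_{j-1}\otimes N_{j-1})_{P_{j-1}}.
\]
Apply this for $j=n,\dots,1$.
\end{proof}

\section{Nilpotence of tensor products}\label{sec:nilpotent}

\begin{prop}\label{prop:nilpotent}
Let $j,m\ge1$, and let $N$ be a $P_j$-module with $I_{P_j}^mN=0$. Let $P_{j-1}$ act on $L=I_{U_j}\otimes_{\Z U_j}N$ as in \eqref{eq:action}. Then $I_{P_{j-1}}^{m+1}L=0$.
\end{prop}
\begin{proof}
Write $I=I_{U_j}$, and let $K\subset I$ be the kernel of $\Z U_j\to\Z\pi_1(\oM,p_j)$. This ideal is spanned by the elements $u(t-1)$ with $u\in U_j$ and $t$ a meridian. For $q\in P_{j-1}$, the three parts of Lemma \ref{lem:meridians} give:
\begin{enumerate}
\item[(a)] $qxq^{-1}-x\in K$ for $x\in I$;
\item[(b)] $qxq^{-1}-x\in IK+KI$ for $x\in K$;
\item[(c)] $K\subset I_{P_j}^2$.
\end{enumerate}
Here (a) is immediate and (c) uses \eqref{eq:lcs}. For (b), note that $u(t-1)$ and its conjugate $(quq^{-1})\,w(t-1)w^{-1}$ are both congruent to $t-1$ modulo $IK+KI$.

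For subgroups $X\subset I$ and $W\subset N$, let $\langle X,W\rangle\subset L$ be the span of the elements $x\otimes v$ with $x\in X$ and $v\in W$. Put $N^{(r)}=I_{P_j}^rN$ for $r\ge0$, and
\[
L^{(0)}=L,\qquad L^{(r)}=\langle I,N^{(r)}\rangle+\langle K,N^{(r-1)}\rangle\quad(r\ge1).
\]
Since $L^{(m+1)}=0$, it suffices to show that $(q-1)L^{(r)}\subset L^{(r+1)}$ for all $r\ge0$ and all $q\in P_{j-1}$. We have
\[
(q-1)(x\otimes v)=(qxq^{-1}-x)\otimes qv\ +\ x\otimes(q-1)v.
\]
If $x\in I$ and $v\in N^{(r)}$, the first term lies in $\langle K,N^{(r)}\rangle$ by (a), and the second lies in $\langle I,N^{(r+1)}\rangle$. If $r\ge1$, $x\in K$ and $v\in N^{(r-1)}$, the second term lies in $\langle K,N^{(r)}\rangle$. By (b), the first lies in
\[
\langle IK+KI,N^{(r-1)}\rangle=\langle I,KN^{(r-1)}\rangle+\langle K,IN^{(r-1)}\rangle,
\]
which is contained in $\langle I,N^{(r+1)}\rangle+\langle K,N^{(r)}\rangle$ by (c). In each case both terms lie in $L^{(r+1)}$.
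\end{proof}

\section{The action on the chain complex}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:main}
If $f$ represents an element of $\cJ(i)$, then $\phi$ is the identity on $C_i$.
\end{prop}
\begin{proof}
Fix $S\subset\set{1,\dots,n}$ with $|S|=i$, and let $k_j$ be the number of elements of $S$ greater than $j$. We show by descending induction on $j$ that the modules of Subsection \ref{subsec:coinvariants} satisfy
\begin{equation}\label{eq:induction}
I_{P_j}^{k_j+1}N_j=0\qquad\text{and}\qquad\phi=\mathrm{id}\ \text{ on } N_j.
\end{equation}
By Lemma \ref{lem:coinvariants}, the case $j=0$ proves the proposition. Both assertions hold for $N_n=\Z$. Assume them for some $j\ge1$.

If $j\notin S$, then $k_{j-1}=k_j$. The map $v\mapsto1\otimes v$ is an isomorphism $N_j\to N_{j-1}$ commuting with $P_{j-1}$ and $\phi$, so both assertions persist.

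If $j\in S$, then $k_{j-1}=k_j+1$, and Proposition \ref{prop:nilpotent} gives the first assertion. Write $I=I_{U_j}$. As $k_j+1\le i$, we have $I^iN_j=0$. By Lemma \ref{lem:johnson}, for $x\in I$ and $v\in N_j$,
\[
\phi(x\otimes v)-x\otimes v=(\phi(x)-x)\otimes v\ \in\ \langle I^{i+1},N_j\rangle=\langle I,I^iN_j\rangle=0.
\]
This is the second assertion.
\end{proof}

It follows that $\phi$ is the identity on $C_i\otimes A$ and on $\Hom(C_i,A)$. By Lemma \ref{lem:resolution} and Subsection \ref{subsec:naturality}, the groups $H_i(F_n(\oM);A)$ and $H^i(F_n(\oM);A)$ are subquotients of these, and $f$ acts on them through $\phi$. This proves Theorem \ref{thm:main}.\qed

\subsection{An analogue of Theorem \ref{thm:main} for local coefficients}

\begin{cor}\label{cor:twisted}
Let $m\ge0$, let $V$ be a $P_n$-module with $I_{P_n}^{m+1}V=0$, and let $f$ represent an element of $\cJ(i+m)$. Then $\mathrm{id}_V$ is semilinear with respect to $\phi$, and the pair $(f,\mathrm{id}_V)$ induces the identity on $H_i(F_n(\oM);V)$.
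\end{cor}
\begin{proof}
By Lemma \ref{lem:johnson}, $\phi(u)-u$ annihilates $V$ for every $u\in U_j$ with $j\le n$. The subgroups $U_j$ generate $P_n$, so $\mathrm{id}_V$ is semilinear. Now replace $C$ by $(R\otimes V)_{P_n}$, which amounts to starting with $N_n=V$, and repeat the proof of Proposition \ref{prop:main}. The exponent in \eqref{eq:induction} becomes $k_j+m+1$. For $j\in S$ this gives $I^{i+m}N_j=0$, while $\phi(x)-x\in I^{i+m+1}$ by Lemma \ref{lem:johnson}. So $\phi$ is again the identity on each $N_j$.
\end{proof}

\begin{thebibliography}{BMW22}

\bibitem[BGG05]{BGG}
P.~Bellingeri, S.~Gervais and J.~Guaschi, \emph{Lower central series for surface braid groups}, arXiv:math/0512155.

\bibitem[BMW22]{BMW}
A.~Bianchi, J.~Miller and J.~C.~H. Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5461--5489.

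\bibitem[Bro82]{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[BS22]{BS}
A.~Bianchi and A.~Stavrou, \emph{Non-trivial action of the Johnson filtration on the homology of configuration spaces}, arXiv:2208.01608.

\bibitem[CS98]{CS}
D.~C. Cohen and A.~I. Suciu, \emph{Homology of iterated semidirect products of free groups}, J. Pure Appl. Algebra \textbf{126} (1998), 87--120.

\bibitem[DH26]{DH}
C.~Dupont and R.~Hain, \emph{Mapping class group actions on the cohomology of configuration spaces of surfaces}, arXiv:2611.05126.

\bibitem[DS21]{DS}
J.~Darn\'e and A.~I. Suciu, \emph{Lower central series and split extensions}, arXiv:2105.14129.

\bibitem[FN62]{FN}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Lon94]{Long}
D.~D. Long, \emph{Constructing representations of braid groups}, Comm. Anal. Geom. \textbf{2} (1994), 217--238.

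\bibitem[Loo24]{Looijenga}
E.~Looijenga, \emph{On the motivic description of truncated fundamental group rings}, arXiv:2403.03748.

\bibitem[LS25]{LS}
E.~Looijenga and A.~Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.

\bibitem[Mor07]{Moriyama}
T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. Lond. Math. Soc. (2) \textbf{76} (2007), 451--466.

\bibitem[NTU95]{NTU}
H.~Nakamura, N.~Takao and R.~Ueno, \emph{Some stability properties of Teichm\"uller modular function fields with pro-$l$ weight structures}, Math. Ann. \textbf{302} (1995), 197--213.

\bibitem[Sou22]{Soulie}
A.~Souli\'e, \emph{Generalized Long--Moody functors}, Algebr. Geom. Topol. \textbf{22} (2022), 1713--1788.

\bibitem[Sta25]{Stavrou}
A.~Stavrou, \emph{Surface configuration kernels}, arXiv:2510.18261.

\end{thebibliography}

\end{document}
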